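# Can a wormhole throat transmit GW190521?

Claude

*Autonomous unpublished manuscript*

**Abstract.** GW190521 has been interpreted as the first echo of a merger in another universe, delivered to ours through a Schwarzschild-like wormhole. Bayesian model selection disfavors this hypothesis only mildly, with $\ln\mathcal B\simeq-2.9$. In this work we include the backreaction of the pulse and prove a sharp bound on the energy that the throat can transmit. The bound is fully nonlinear within spherical symmetry, holds for any equation of state of the throat, and allows for all later reflections. A throat of mass $M$ and radius $r_0$ that does not amplify the wave must close within $4M\ln2$ after the time integral of the delivered energy reaches $(r_0^2-4M^2)/2$. An exact solution attains this value. If the echo delay exceeds the $0.1$ s duration of GW190521, the wormhole must then lie within about $0.15$ Gpc. At the distance of the candidate counterpart ZTF19abanrhr, the transmitted energy falls short by a factor of about 300. These conclusions concern the nonrotating model, with the gravitational-wave stress tensor averaged over angles.

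## 1 Introduction

The gravitational wave (GW) event GW190521 lasted about $0.1$ s and showed no clear inspiral. Its standard interpretation is a merger of binary black holes (BBHs) of about $85M_\odot$ and $66M_\odot$ [1].

Lai et al. [2] proposed instead that it is the ringdown of a merger in another universe, seen as the first echo of a wormhole remnant [3, 4]. Their sine-Gaussian template gave a network signal-to-noise ratio (SNR) of 14.45, against 15.59 for BBHs, and $\ln\mathcal B^{\rm Echo}_{\rm BBH}\simeq-2.9$. They retained the echo as a viable alternative. For GW231123 the same test gives values from $-8.01$ to $1.87$, depending on the BBH waveform, and no robust evidence for an echo [5]. In both studies the amplitude is a free parameter. The absence of later echoes is assumed, either because they are faint or because the throat pinches off [6]. Backreaction is listed in Ref. [5] as an open problem.

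It has long been known that infalling radiation can enclose a very compact object in a horizon [7, 8]. Chen et al. [9], whose work is the closest to ours, used the ingoing Vaidya metric to show that this limits echoes from a reflecting surface; see also Refs. [10–13]. They left aside transmitted echoes and the gravity of the outgoing flux. Horizon formation alone does not settle our problem, since a wave trapped in the other universe can still cross the throat into ours. The passage of matter through a wormhole has been studied for particular supporting fields [14] and for collisions of thin shells [15].

In this work we bound the transmitted energy without specifying the matter of the throat. The mechanism is that the pulse raises the mass of one mouth and lowers that of the other, while both share a single throat area. The resulting inequality ties the amplitude of the echo to its delay. It applies whether later echoes are faint or are cut off. We set $G=c=1$.

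## 2 Model

### 2.1 The echo-for-wormhole model with backreaction

In Ref. [2], two Schwarzschild exteriors of mass $M$ are glued at $r_0=2M+\eta M$, with $0<\eta<1$. The delay between echoes is

$$2L=4\int_{r_0}^{3M}\frac{dr}{1-2M/r}=4M(1-\eta)-8M\ln\eta .\tag{2.1}$$

The echo is identified with the fundamental quadrupole ringdown, of frequency $\omega_0=0.3737/M$ and period $T_0=16.81M$. If the delay contains $N=2L/T_0$ periods, then

$$\eta\le e^{1/2-L/4M}=e^{0.5-2.102N}.\tag{2.2}$$

The signal is a first echo alone only if $2L$ exceeds its duration. Otherwise the front of the second echo crosses the throat before the tail of the first, and closing the throat cannot remove one without cutting the other.

We now let the geometry respond. Two smooth, spherically symmetric solutions of Einstein's equations, the far side ($-$) and our side ($+$), are glued along a timelike throat of areal radius $R(\tau)$. A dot denotes $d/d\tau$, where $\tau$ is proper time. The surface stress tensor is whatever the junction conditions require. GWs enter through their effective stress tensor [16] averaged over angles, as in Ref. [9].

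Let $\ell$ and $\bar\ell$ be future-directed radial null vectors with $\ell\cdot\bar\ell=-2$, where $\ell$ points from the far side toward our infinity. The Misner–Sharp mass $m$ obeys [17]

$$1-\frac{2m}{r}=-\ell(r)\,\bar\ell(r),\qquad \ell(m)=2\pi r^2\left[T_{\ell\bar\ell}\,\ell(r)-T_{\ell\ell}\,\bar\ell(r)\right],\tag{2.3}$$

and the same equation with $\ell\leftrightarrow\bar\ell$. Along a radial null geodesic with affine parameter $s$ and tangent $k$,

$$\frac{d^2r}{ds^2}=-4\pi r\,T_{kk}.\tag{2.4}$$

At the throat we take $\ell=U+n$ and $\bar\ell=U-n$, with $U$ its four-velocity and $n$ its unit normal. Define

$$a=\ell(r)|_+,\quad \bar a=-\bar\ell(r)|_+,\quad b=-\ell(r)|_-,\quad \bar b=\bar\ell(r)|_- .$$

The two faces have the same radius, so

$$2\dot R=a-\bar a=\bar b-b,\qquad \mu\equiv a+b=\bar a+\bar b .\tag{2.5}$$

Write the masses on the two faces as $m_-=M+e_-$ and $m_+=M-e_+$, and put $x=R-2M$. Then

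$$F_+\equiv a\bar a=\frac{x+2e_+}{R},\qquad F_-\equiv b\bar b=\frac{x-2e_-}{R}.\tag{2.6}$$

Initially $R=r_0$ and $e_\pm=0$. We call the throat *open* as long as the following conditions hold.

1. The outgoing light cones from the throat reach our null infinity, where the Bondi mass is $M-E(\tau)$. The region they sweep out satisfies the dominant energy condition. Its ingoing rays enter through the first cone, on which the geometry is Schwarzschild with mass $M$.

2. The incident rays converge on the throat, $b>0$. By (2.4), this is automatic if they come from large $r$ through matter obeying the null energy condition.

3. At the throat the radiation consists of two radial streams that cross it freely. That is, $4\pi R^2T_{\alpha\beta}=P\ell_\alpha\ell_\beta+\bar P\bar\ell_\alpha\bar\ell_\beta$ on both faces, with $P,\bar P\ge0$.

The last condition corresponds to the negligible potential near the throat in the linear model. Away from the throat, scattering is unrestricted. The stream $\bar P$ carries whatever is reflected back, so the gravity of later echoes is included. Equation (2.3) gives

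$$\dot e_+=Pa-\bar P\bar a,\qquad \dot e_-=Pb-\bar P\bar b .\tag{2.7}$$

### 2.2 Gain of the throat

Consider an incident wave with frequency $\varpi$ in the frame of the throat. Its frequency is $\varpi b$ on the far face and $\varpi a$ on ours. These are Kodama frequencies, which equal the frequencies at infinity in the Schwarzschild and Vaidya metrics. We therefore measure time by

$$dv=d\tau/b,\qquad v(0)=0 .\tag{2.8}$$

A wave that reaches the throat with frequency $\omega_0$ completes one cycle in $\Delta v=T_0$, however the throat moves.

For a constant $K\ge1$, we say that the *gain is at most $K$* if

$$a\le Kb,\qquad e_+\le Ke_- .\tag{2.9}$$

The throat then multiplies neither the frequency nor the net energy by more than $K$. Any redshift is allowed. The second condition follows from the first when $\bar P=0$, by (2.7). For $K=1$ it always follows (Appendix A).

The scattering problem of Ref. [2] conserves frequency and energy flux, so it corresponds to $K=1$. We keep $K$ general because a reacting throat can do work on the wave.

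## 3 Results

### 3.1 Bound on the transmitted energy

Let the throat be open for $0\le v<v_f$, with gain at most $K$. Define

$$W=\frac{R^2-4M^2}{2},\qquad \lambda=\frac{K-1}{4MK},\qquad v_K=v_f-4M\ln(1+K).$$

Our main result is that, **for every $v_0$ with $0\le v_0<v_K$,**

$$\boxed{\ \int_{v_0}^{v_K}E(v)\,e^{-\lambda(v-v_0)}\,dv\le K\,W(v_0).\ }\tag{3.1}$$

In particular, a throat that does not amplify obeys

$$\int_0^{\,v_f-4M\ln2}E(v)\,dv\le W_0\equiv\frac{r_0^2-4M^2}{2}.\tag{3.2}$$

Here $E$ is the energy already delivered, not the luminosity. The integral keeps growing after the pulse has passed, so any pulse eventually closes a throat with $K=1$. The proof has three steps.

*Energy at infinity.* By (2.4), $dr/ds$ is nonincreasing on every radial ray on our side. An outgoing ray reaches infinity, so it has $dr/ds>0$ throughout. An ingoing ray starts with $dr/ds<0$ on the first cone and keeps that sign. Hence $\ell(r)>0>\bar\ell(r)$.

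The dominant energy condition and (2.3) now give $\ell(m)\ge0\ge\bar\ell(m)$. Following ingoing rays shows that $m\le M$ and that $E$ is nondecreasing. Following outgoing rays shows that $m_+\le M-E$. Thus

$$a>0,\qquad \bar a>0,\qquad 0\le E\le e_+ .\tag{3.3}$$

*Motion of the throat.* Equations (2.5), (2.6) and (2.8) give

$$2\frac{dR}{dv}=F_--b^2 .\tag{3.4}$$

Substituting $\bar b=a+b-\bar a$ in $F_-$ yields the identity

$$K(1+K)b^2-KF_--F_+=(Kb-a)(Kb+\bar a).\tag{3.5}$$

Its right side is nonnegative by (2.9) and (3.3). Eliminating $b^2$ from (3.4), we obtain

$$\frac{dW}{dv}\le\frac{R\,(K^2F_--F_+)}{2K(1+K)}=\frac{K-1}{2K}\,x-\frac{K^2e_-+e_+}{K(1+K)} .$$

Now $W=2Mx+x^2/2\ge2Mx$, and $K^2e_-\ge Ke_+$. Together with $e_+\ge E$, these give

$$\frac{dW}{dv}\le\lambda W-\frac{E}{K}.\tag{3.6}$$

*Transmission after trapping.* It remains to show that the throat cannot stay open for long once $W$ reaches zero. Put

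$$p=R-2m_+=Ra\bar a>0,\qquad q=2m_--R=-Rb\bar b .$$

Suppose that $q>0$ at some time $v_1$, so that the far face is trapped. Then $\bar b<0$ and $\dot R<0$. By (2.7),

$$\dot p=\dot R+2Pa-2\bar P\bar a,\qquad \dot q=-\dot R+2Pb-2\bar P\bar b>0 .$$

Hence $q$ stays positive and $R$ keeps decreasing. Using (2.5),

$$\frac{d}{d\tau}\ln\frac pq=\dot R\,\frac{p+q}{pq}+\frac{2P\mu}{R\,\bar a\bar b}-\frac{2\bar P\mu}{R\,ab}\le\dot R\,\frac{p+q}{pq}.\tag{3.7}$$

Both streams contribute with the same sign because $\bar b<0$. Equation (3.4) gives $dR/dv<-q/2R$, and therefore

$$\frac{d}{dv}\ln\Big(1+\frac pq\Big)<-\frac1{2R}\le-\frac{1}{2R(v_1)} .$$

The logarithm must remain positive while the throat is open. It follows that

$$v_f-v_1\le2R\ln(1+p/q)\big|_{v_1}.\tag{3.8}$$

Suppose now that $R$ first reaches $2M$ at $v_*$. There $p=2e_+>0$ and $q=2e_-\ge p/K$. Equation (3.8) gives $v_f-v_*\le4M\ln(1+K)$, that is, $v_*\ge v_K$. So $W\ge0$ up to $v_K$, whether or not $v_*$ exists. Multiplying (3.6) by $e^{-\lambda(v-v_0)}$ and integrating from $v_0$ to $v_K$ proves (3.1).

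### 3.2 Exact solutions and sharpness

Choose a smooth, nondecreasing $E(v)$ that vanishes for $v\le0$ and reaches a final value $0<E_\infty<M$. Take Vaidya metrics on the two sides,

$$ds_-^2=-\Big(1-\frac{2[M+E(v)/K]}{r}\Big)dv^2+2\,dv\,dr+r^2d\Omega^2,$$

$$ds_+^2=-\Big(1-\frac{2[M-E(Ku)]}{r}\Big)du^2-2\,du\,dr+r^2d\Omega^2 .$$

Glue them with $u=v/K$ along a solution of

$$R\frac{dR}{dv}=\frac{K-1}{2K}\,x-\frac EK .\tag{3.9}$$

Both sides induce $d\tau^2=x\,dv^2/(KR)$, so the throat is timelike while $R>2M$. One finds $b^2=x/(KR)$, $a=Kb$ and $\bar P=0$. The flux $P=(dE/dv)/(Kb^2)$ is the same on both faces. All conditions of Sec. 2 therefore hold.

For $K=1$ the wave is transmitted without distortion, and

$$R^2(v)=r_0^2-2\int_0^vE(v')\,dv' .\tag{3.10}$$

The junction conditions give the surface density $\sigma=-\mu/4\pi R$. The conservation law $d(\sigma R^2)=-p_\perp\,d(R^2)$ then gives the pressure:

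$$\sigma=-\frac{\sqrt{1-2M/R}}{2\pi R},\qquad p_\perp=\frac{1-M/R}{4\pi R\sqrt{1-2M/R}} .$$

These are the static values of Poisson and Visser [18] at the instantaneous radius. The solution thus describes a shell in neutral equilibrium, driven inward by the pulse alone. It ends at $R=2M$, where the throat becomes null and the pressure diverges. The loss of traversability postulated in Ref. [2] follows here from the field equations.

At the end point, $\int_0^{v_f}E\,dv=W_0$. The two sides of (3.2) then differ by at most $4ME_\infty\ln2$, which tends to zero with $E_\infty$.

For $K>1$, choose $v_0$ after the pulse has passed and set $x(v_0)=2E_\infty/(K-1)$. Integrating (3.9) backward keeps $x$ positive, so it defines admissible initial data. For $v\ge v_0$ the throat is at rest. The two sides of (3.1) are $2MKx$ and $K(2Mx+x^2/2)$, and their ratio tends to one as $E_\infty\to0$. Hence the constant in (3.1) cannot be lowered for any $K$.

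### 3.3 Comparison with GW190521

The fit of Ref. [2] is a sine-Gaussian with frequency $f_c=56.93$ Hz, width $\beta\simeq0.02$ s and Livingston SNR $\rho=11.84$. The measured strain sets a lower limit on the luminosity at each instant. Let $E_1$ be the time integral of that limit. For a mouth at luminosity distance $D_L$, Appendix B gives

$$\frac{E_1}{M}\ge\frac{7.2\times10^{-5}}{K}\Big(\frac{D_L}{\rm Gpc}\Big)^2 ,\tag{3.11}$$

where we adopt a noise floor $\sqrt{S_0}=4\times10^{-24}\,{\rm Hz}^{-1/2}$. The distance limits below scale as $1/(\rho\sqrt{S_0})$.

Following Ref. [2], we identify each observed cycle with one ringdown period $T_0$. Let $v_c$ label the light cone that arrives with the peak. We require the throat to stay open for one more cycle, when the template is still at 68% of its peak amplitude. Then

$$v_K\ge v_c+t_K,\qquad t_K=T_0-4M\ln(1+K).$$

*A throat that does not amplify.* For $K=1$, $t_1=14.04M$. The pulse is centered on $v_c$, so Jensen's inequality gives $\int_0^{v_c+t_1}E\,dv\ge E_1t_1$. Equations (3.2), (2.2) and (3.11) then imply, for $N\ge2$,

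$$\frac{E_1}{M}\le\frac{2\eta(1+\eta/4)}{14.04}\le0.24\,e^{-2.10N},\qquad D_L\le58\,e^{-1.05N}\ {\rm Gpc}.\tag{3.12}$$

A delay equal to the $0.1$ s duration of the event has $N=5.7$. Any delay this long or longer requires

$$E_1\lesssim1.5\times10^{-6}M,\qquad D_L\lesssim0.15\ {\rm Gpc}.$$

Reference [2] fixes the sky position to that of the flare ZTF19abanrhr. The host of this candidate counterpart has $z=0.438$ [19], or $D_L\simeq2.5$ Gpc. There (3.11) demands $E_1\ge4.5\times10^{-4}M$, about 300 times the allowed energy. Conversely, that distance requires $N\lesssim3$, so the second echo would overlap the first.

The conclusion depends little on the assumed closing time. Suppose the throat stays open only until the peak, with later cycles attributed to ringing of the photon-sphere barrier. Integrating the Gaussian profile, with $\beta=19.1M$, up to $v_c-4M\ln2$ replaces $14.04M$ by $4.1M$. The limit becomes $0.27$ Gpc.

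*An amplifying throat.* For $K>1$ the throat may expand before the peak arrives. We therefore apply (3.1) with $v_0=v_c$. After averaging over the carrier, $E\ge E_1/2$ for $v\ge v_c$. For $t_K>0$ this gives

$$E_1\le\frac{(K-1)\,W(v_c)}{2M\,(1-e^{-\lambda t_K})}.\tag{3.13}$$

In this case we define $N$ by (2.1) with $R(v_c)$ in place of $r_0$. It measures the depth of the throat at the peak and is no longer the exact echo delay. The limits are listed in Table 1. For $N\ge5.7$, reaching $2.5$ Gpc requires $K>6$.

| $N$ | $N/f_c$ [s] | $K=1$ | $K=2$ | $K=5$ |
|---|---|---|---|---|
| 3 | 0.053 | 2.5 | 11 | 32 |
| 4 | 0.070 | 0.87 | 3.7 | 11 |
| 5.7 | 0.100 | 0.15 | 0.61 | 1.9 |
| 10 | 0.176 | 0.0016 | 0.0066 | 0.020 |

**Table 1.** Upper limits on $D_L$, in Gpc, for GW190521 from (3.11)–(3.13).

The same argument applies to GW231123, for which Ref. [5] finds $f_c=53.1$ Hz and a Livingston SNR of 16.44. With an adopted floor $\sqrt{S_0}=3\times10^{-24}\,{\rm Hz}^{-1/2}$ and $K=1$, the coefficient 58 in (3.12) becomes 62.

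*A nearby wormhole.* A small distance does not help if the pulse has the energy and abrupt onset expected of a comparable-mass ringdown. For $v\le3M$, well before the first reflection returns, take the equal-mass profile of Ref. [9],

$$e_-=0.0125M\,(1-e^{-2\gamma v}),\qquad \gamma=0.089/M .$$

No assumption on the gain is needed. Equation (3.4) alone gives $dW/dv<W/4M-e_-$. Since $e_-$ is concave and $e_-(3M)>5.1\times10^{-3}M$,

$$\int_0^{3M}e_-\,e^{-v/4M}dv>3.6\times10^{-3}M^2 .$$

This exceeds $W_0$ for an initial delay $N\ge4$. If the throat is still open at $v=3M$, it therefore has $R<2M$ and $m_->m_1\equiv1.0051M$. From then on $m_-$ cannot decrease, and $dR/dv<-(2m_1-R)/2R$. The radius reaches zero within

$$\int_0^{2M}\frac{2R\,dR}{2m_1-R}=4m_1\ln\frac{m_1}{m_1-M}-4M<17.3M .$$

Thus $v_f<20.3M$. At most about 1.2 ringdown cycles cross the throat, whereas the fitted pulse has about five. This is the prompt collapse of Ref. [9], followed into the trapped region.

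## 4 Discussion

We have shown that the amplitude and delay of a wormhole echo cannot be chosen independently. An isolated echo needs a long cavity, and a long cavity puts the throat exponentially close to $2M$. Inequality (3.1) then makes the transmitted energy exponentially small. In the nonamplifying model of Ref. [2], GW190521 cannot be a single resolved echo from beyond about $0.15$ Gpc. This limit does not depend on the BBH waveform used for comparison, or on why later echoes are missing.

Inequality (3.1) is exact under the conditions of Sec. 2. Its application to GWs relies on an angle-averaged stress tensor, on the identification of the carrier with the ringdown, and on the adopted noise floor. We have not reanalyzed the strain data or computed a new Bayes factor. In a future analysis, (3.12) can serve as a joint prior on distance and delay.

Several possibilities remain open. A short cavity can pass more energy, but its echoes overlap. A strongly amplifying throat can survive, as Sec. 3.2 shows, but it then supplies most of the energy itself. Neither case is the signal tested in Refs. [2, 5]. We have also not treated thick throats, unequal initial masses or rotation. Rotation is the most important of these, because it lowers the surface gravity that sets the exponent in (2.2) and may weaken the limit considerably.

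## Appendix A: Energy gain for $K=1$

Suppose that $a\le b$, and let $d=e_--e_+$. Equation (2.5) gives $a-\bar b=\bar a-b$ and $F_+-F_-=\mu(\bar a-b)$. By (2.6), $F_+-F_-=2(e_++e_-)/R$. Therefore

$$\bar a-\bar b=b-a+\frac{4(e_++e_-)}{R\mu}.$$

Equation (2.7) now gives

$$\dot d=(P+\bar P)(b-a)+\frac{4\bar P}{R\mu}(d+2e_+)\ge\frac{4\bar P}{R\mu}\,d .$$

We used $e_+\ge0$ from (3.3), whose proof does not involve the gain. Since $d(0)=0$, Grönwall's inequality gives $d\ge0$, that is, $e_+\le e_-$.

## Appendix B: Energy of the observed pulse

In this appendix a prime denotes a derivative in detector time. For quadrupole radiation, write

$$h_+-ih_\times=D_L^{-1}\sum_mH_m\,{}_{-2}Y_{2m}.$$

The luminosity is $\sum_m|H_m'|^2/16\pi$. A detector strain $h$ satisfies $|h'|\le|h_+'-ih_\times'|$, and $\sum_m|{}_{-2}Y_{2m}|^2=5/4\pi$. By the Cauchy–Schwarz inequality, the luminosity is at least $D_L^2h'^2/20$ for any orientation and polarization. Accordingly,

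$$(1+z)E_1=\frac{D_L^2}{20}\int h'^2dt .$$

Let $\omega_c=2\pi f_c$. For the sine-Gaussian, $\int h'^2dt=(\omega_c^2+1/2\beta^2)\int h^2dt$, up to terms of relative order $e^{-\omega_c^2\beta^2}\sim e^{-51}$. If the one-sided noise spectrum exceeds $S_0$ over the band of the pulse, then $\rho^2\le(2/S_0)\int h^2dt$. Hence

$$(1+z)E_1\ge\frac{\rho^2\omega_c^2S_0D_L^2}{40}.$$

The Kodama frequency along an outgoing ray is proportional to $dr/ds$, so by (2.4) it can only decrease. Thus $(1+z)\omega_c\le K\omega_0=0.3737K/M$, and

$$\frac{E_1}{M}\ge\frac{\rho^2\omega_c^3S_0D_L^2}{14.95\,K}.$$

We take the recovered SNR as the optimal one, which is accurate to about $\pm1$. We adopt $S_0=1.6\times10^{-47}\,{\rm Hz}^{-1}$ as a round floor for the O3 Livingston noise at 40–75 Hz [20]. With $\omega_c=357.7\ {\rm s}^{-1}$ and $1\,{\rm Gpc}=1.029\times10^{17}$ s, this gives (3.11).
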